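\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Trap}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Shrinking Laplacian solitons]{Rigidity and existence of complete \\ shrinking solitons for the $G_2$-Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplacian flow, closed $G_2$-structures, shrinking solitons, cohomogeneity one}

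\begin{document}

\begin{abstract}
We prove that the explicit shrinker of Haskins-Nordstr\"om on $\Lambda^2_- S^4$ is, up to scale, the only complete $\Sp(2)$-invariant shrinking soliton of the Laplacian flow. For $\SU(3)$ this rigidity fails: on $\Lambda^2_- \CP^2$ we construct a complete invariant gradient shrinker for every value of the volume of the zero section. If this volume is large, then the scalar curvature of the shrinker is unbounded.
\end{abstract}

\maketitle

\section*{Introduction}

Bryant \cite{Bryant} introduced the Laplacian flow of closed $G_2$-structures as a parabolic approach to metrics with holonomy $G_2$. As in Ricci flow, finite time singularities are expected to be modeled on shrinking solitons. These are the solutions $(\varphi, Z, \lambda)$ of
\begin{align*}
    d \varphi = 0, \qquad \Delta_\varphi \varphi = \lambda \varphi + \mathcal{L}_Z \varphi
\end{align*}
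with $\lambda<0$. By work of Lin \cite{Lin}, shrinkers are never compact.

Haskins-Nordstr\"om \cite{HN} studied solitons which are invariant under $\Sp(2)$ or $\SU(3)$, with principal orbit $\CP^3$ or $\SU(3)/T^2$, respectively. Complete solitons of this kind live on $\Lambda^2_- S^4$ or $\Lambda^2_- \CP^2$. Haskins-Nordstr\"om classified the steady ones and discovered an explicit asymptotically conical shrinker on each of the two bundles. Haskins-Juneman-Nordstr\"om \cite{HJN} then classified the complete $\Sp(2)$-invariant expanders and determined all possible ends of $\Sp(2)$-invariant shrinkers. They left open the classification of complete $\Sp(2)$-invariant shrinkers \cite[Section 1.4]{HJN}. One difficulty is that completeness is an unstable property for shrinkers.

In this paper we solve this problem, and we show that the answer for $\SU(3)$ is very different. Throughout, {\em invariant} means that both $\varphi$ and $Z$ are invariant and that the principal orbit is as above. The volume of the zero section is a fixed multiple of $b^4$ for a parameter $b>0$, and $q = \lambda b^2$ is invariant under scaling. The explicit shrinkers have $q=-\frac94$.

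\begin{maintheorem}
\label{MainTheorem}
\leavevmode
\begin{enumerate}
    \item Up to scaling, the Haskins-Nordstr\"om shrinker on $\Lambda^2_- S^4$ is the only complete $\Sp(2)$-invariant Laplacian shrinker.
    \item For every $q<0$ there is a complete $\SU(3)$-invariant gradient Laplacian shrinker on $\Lambda^2_- \CP^2$ with $\lambda b^2 = q$. Its soliton vector field is complete.
    \item There is $q_0<0$ such that the scalar curvature of every complete $\SU(3)$-invariant shrinker with $q \leq q_0$ is unbounded from below.
\end{enumerate}
\end{maintheorem}

The zero section is the vanishing locus of $Z$, so solitons with different $q$ are not homothetic. Thus $\Lambda^2_- \CP^2$ carries uncountably many complete shrinkers, and each of them generates an ancient Laplacian flow with complete time slices. To our knowledge, the explicit shrinker was the only example known on this manifold. On other manifolds there are homogeneous shrinkers, due to Lauret \cite{Lauret} and Nicolini \cite{Nicolini}, and inhomogeneous ones, due to Fowdar \cite{Fowdar}.

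Complete shrinking Ricci solitons have nonnegative scalar curvature by a theorem of Chen \cite{Chen}. Theorem \ref{MainTheorem} (b) and (c) show that complete gradient Laplacian shrinkers need not satisfy any lower scalar curvature bound. In particular, the examples with $q \leq q_0$ are not asymptotically conical. We do not decide whether there are further asymptotically conical $\SU(3)$-invariant shrinkers, or how many complete ones there are for a given $q$. \vspace{2mm}

\textit{Strategy of the proof and structure of the paper.} We adapt the shooting method that Nienhaus-Wink \cite{NW} used to prescribe the asymptotic cones of expanding Ricci solitons. They send one initial parameter to infinity, so that the solution converges to a non-geometric trajectory of an invariant subsystem, and they follow this trajectory into a region that is preserved by the ODE. At parameter zero they reach a second preserved region, and continuity gives everything in between. In our setting the preserved regions describe different ways to be incomplete, and the solutions in between are the complete ones.

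Section \ref{SectionEquations} recalls the two-parameter family $\Sol_{b,c}$ of local shrinkers near the zero section from \cite{HN}. In section \ref{SectionDesingularization} we divide by the mean curvature of the orbits, as in \cite{DW, NW}. This yields a polynomial ODE for which the zero section is a hyperbolic fixed point. Section \ref{SectionCompleteness} introduces three disjoint open preserved regions, one for each way to collapse a $2$-sphere in $\SU(3)/T^2$. We show that a trajectory is complete precisely if it avoids all three.

Section \ref{SectionSp2} treats the case $c=0$ and proves Theorem \ref{MainTheorem} (a). The main tool is a barrier which contains both the explicit shrinker and the torsion-free cone. In section \ref{SectionSubsystem} we study the limit $c \to \infty$ and find that it collapses a different sphere than the solutions with $c=0$. This proves part (b). Part (c) is obtained in section \ref{SectionScal} from a second invariant subsystem, which governs the ends with bounded scalar curvature.

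\section{Cohomogeneity one Laplacian shrinkers}
\label{SectionEquations}

We first collect the facts that we use from \cite{HN}. There are invariant $2$-forms $\omega_1, \omega_2, \omega_3$ and an invariant $3$-form $\alpha$ on $\SU(3)/T^2$ such that invariant closed $G_2$-structures take the form
\begin{align*}
    \varphi = \left( f_1^2 \omega_1 + f_2^2 \omega_2 + f_3^2 \omega_3 \right) \wedge dt + f_1 f_2 f_3 \, \alpha, \qquad 2 (f_1f_2f_3)' = f_1^2+f_2^2+f_3^2.
\end{align*}
Here $t$ is the arclength and $f_i(t)>0$. Set
\begin{align*}
    P = f_1f_2f_3, \qquad X_i = \frac{f_i^2}{P}, \qquad H = \frac{P'}{P} = \frac12 \sum_{i=1}^3 X_i.
\end{align*}
The torsion is $\tau = \sum_i \tau_i \omega_i$ with $\tau_i = (f_i^2)' + 2 f_i^2 (X_i - H)$. The scalar curvature is $R = - \frac12 |\tau|^2$, where $|\tau|^2 = \sum_i \tau_i^2 / f_i^4$. For $Z = u(t) \partial_t$ the soliton equation is
\begin{align*}
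    (\tau_i - u f_i^2)' = \lambda f_i^2, \qquad \sum_{i=1}^3 (\tau_i - u f_i^2) = 2 \lambda P.
\end{align*}
Note that $Z$ is a gradient. The $\Sp(2)$-invariant solitons correspond to the solutions with $f_2=f_3$. From now on we scale so that $\lambda=-1$.

\begin{theorem}[{\cite[Theorem B]{HN} and the discussion preceding it}]
\label{SmoothClosure}
For all $b>0$ and $c \in \R$ there is a unique maximal solution $\Sol_{b,c}$ which extends smoothly over the zero section of $\Lambda^2_- \CP^2$ at $t=0$ with
\begin{align*}
    f_1(0)=0, \ \ f_1'(0)=1, \ \ f_2(0)=f_3(0)=b, \ \ \tau_1(0)=u(0)=0, \ \ \tau_2(0)=-\tau_3(0)=c.
\end{align*}
The solutions $\Sol_{b,0}$ have $f_2=f_3$ and also define $\Sp(2)$-invariant shrinkers near the zero section of $\Lambda^2_- S^4$. Up to scaling and discrete symmetries, every complete $\SU(3)$-invariant shrinker is one of the $\Sol_{b,c}$, and every complete $\Sp(2)$-invariant shrinker is one of the $\Sol_{b,0}$.
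\end{theorem}

The solution $\Sol_{b,c}$ is complete if and only if it is defined for all $t \geq 0$. Exchanging the indices $2$ and $3$ maps $\Sol_{b,c}$ to $\Sol_{b,-c}$. The explicit shrinker is $\Sol_{3/2,0}$, with $f_1=t$ and $f_2^2=f_3^2=(9+t^2)/4$. \vspace{2mm}

Set $W_i = u f_i^2 - \tau_i$ and $V_i = W_i / f_i^2$. Since $\sum_i \tau_i / f_i^2=0$, we have
\begin{align*}
    u = \frac13 \sum_{i=1}^3 V_i, \qquad |\tau|^2 = \sum_{i=1}^3 (V_i-u)^2,
\end{align*}
and the equations become
\begin{align}
\label{WSystem}
    W_i' = f_i^2, \qquad \sum_{i=1}^3 W_i = 2P, \qquad (\log f_i^2)' = u - V_i + 2H - 2X_i,
\end{align}
with $(W_1,W_2,W_3)(0)=(0,-c,c)$. It follows that $\sum_i X_iV_i=2$ and
\begin{align}
\label{XVSystem}
    X_i' = X_i (u - V_i + H - 2X_i), \qquad V_i' = 1 + V_i (V_i - u - 2H + 2X_i).
\end{align}
Summing over $i$ gives
\begin{align}
\label{HuSystem}
    H' = Hu - 1 + H^2 - \sum_{i=1}^3 X_i^2, \qquad u' = \frac{|\tau|^2+7}{3} - 2Hu.
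\end{align}
In particular $(P^2u)'>0$, and hence $u>0$ for $t>0$. As $\frac43 H^2 \leq \sum_i X_i^2 \leq 4H^2$, we also have
\begin{align}
\label{HBounds}
    Hu - 1 - 3H^2 \leq H' \leq Hu - \tfrac13 H^2.
\end{align}

\section{Desingularization of the Laplacian soliton ODE}
\label{SectionDesingularization}

We use $\rho = \log P$ as the independent variable and write a dot for $\frac{d}{d\rho} = \frac1H \frac{d}{dt}$. Let
\begin{align*}
    p_i = \frac{X_i}{2H}, \qquad k_i = \frac{V_i}{H}, \qquad m = \sum_{i=1}^3 p_ik_i = \frac{1}{H^2}, \qquad K = \sum_{i=1}^3 k_i.
\end{align*}
Then $\sum_i p_i=1$, and \eqref{XVSystem} and \eqref{HuSystem} yield
\begin{align}
\label{PolynomialSystem}
\begin{split}
    \dot{p}_i & = p_i \left( m - k_i + 4|p|^2 - 4p_i \right), \\
    \dot{k}_i & = m + k_i \left( m + k_i - \tfrac23 K - 3 + 4p_i + 4|p|^2 \right).
\end{split}
\end{align}
We regard \eqref{PolynomialSystem} as a polynomial ODE on $\{ \sum_i p_i = 1 \} \times \R^3$, where $m$ stands for $\sum_i p_ik_i$. Every solution satisfies
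\begin{align}
\label{mEquation}
    \dot{m} = 2m \left( m - \tfrac13 K - 1 + 4|p|^2 \right).
\end{align}

Along $\Sol_{b,c}$ we also set $w_i = W_i/(2P)$. The definitions imply, for $\{i,j,l\}=\{1,2,3\}$,
\begin{align}
\label{Identities}
    \dot{W}_i = 2Pp_i, \qquad m = 4 (P p_1p_2p_3)^{2/3} \leq P^{2/3}, \qquad p_ik_i = mw_i, \qquad k_l = 4HW_l \, p_ip_j.
\end{align}
In particular,
\begin{align}
\label{pwSystem}
    \dot{w}_i = p_i - w_i, \qquad \dot{p}_i = m(p_i-w_i) + 4p_i \left( |p|^2 - p_i \right).
\end{align}

As $t \to 0$, the trajectory of $\Sol_{b,c}$ converges to the fixed point $p=(0,\frac12,\frac12)$, $k=0$. Let $\gamma = (k_3-k_2)/2$. In the local coordinates $(p_1, m, \gamma, k_1, p_2-p_3)$ the linearization at this point is
\begin{align*}
    \dot{p}_1 = 2p_1, \quad \dot{m}=2m, \quad \dot{\gamma}=\gamma, \quad \dot{k}_1 = m-k_1, \quad \dot{p}_2 - \dot{p}_3 = \gamma - 2(p_2-p_3).
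\end{align*}
So the fixed point is hyperbolic, and its local unstable manifold is a graph over $(p_1,m,\gamma)$.

\begin{proposition}
\label{Parametrization}
For every $a \in \R^3$ there is a unique trajectory $\Gamma(a)$ in the unstable manifold with
\begin{align*}
    \left( e^{-2\rho} p_1, \ e^{-2\rho} m, \ e^{-\rho} \gamma \right) \to a \quad \text{as } \rho \to -\infty.
\end{align*}
It depends continuously on $a$, uniformly for $\rho$ near $-\infty$. Up to a translation of $\rho$, the trajectory of $\Sol_{b,c}$ is
\begin{align}
\label{TwoParametrizations}
    \Gamma \left( \frac{1}{2b^2}, 1, \frac{c}{b^2} \right), \quad \text{and for $c>0$ it is also} \quad \Gamma \left( \frac{b^2}{2c^2}, \frac{b^4}{c^2}, 1 \right).
\end{align}
In the first parametrization $P=b^2e^{\rho}$.
\end{proposition}
\begin{proof}
Write $y=(p_1,m,\gamma)$. On the local unstable manifold we have $\dot{y}_j = y_j(\mu_j + g_j(y))$, where $\mu=(2,2,1)$ and the $g_j$ are smooth with $g_j(0)=0$. For $p_1$ and $m$ this is contained in \eqref{PolynomialSystem} and \eqref{mEquation}. For $\gamma$ it holds because exchanging the indices $2$ and $3$ is a symmetry which changes the sign of $\gamma$. The backward flow and its derivative contract exponentially. Hence
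\begin{align*}
    \Psi_j(y(0)) = \lim_{\rho \to -\infty} e^{-\mu_j \rho} y_j(\rho) = y_j(0) \exp \left( - \int_{-\infty}^0 g_j(y(\rho)) \, d\rho \right)
\end{align*}
defines a $C^1$ map $\Psi$ near the origin whose differential at the origin is the identity. For very negative $\rho$, the trajectory $\Gamma(a)$ is given by $y = \Psi^{-1}(a_1e^{2\rho}, a_2e^{2\rho}, a_3e^{\rho})$.

Finally, the initial conditions of $\Sol_{b,c}$ give $P/t \to b^2$ and $tH \to 1$ as $t \to 0$. Therefore $p_1/P^2 \to 1/(2b^6)$, $m/P^2 \to 1/b^4$ and $\gamma/P \to c/b^4$.
\end{proof}

\section{Completeness of the metrics}
\label{SectionCompleteness}

\begin{definition}
For $\{i,j,l\}=\{1,2,3\}$ let
\begin{align*}
    \Trap_l = \left\{ k_l > 36, \ k_i < \tfrac18 k_l, \ k_j < \tfrac18 k_l \right\}.
\end{align*}
\end{definition}

These three sets are open and pairwise disjoint.

\begin{lemma}
\label{Trapping}
If $\Sol_{b,c}$ enters $\Trap_l$, then it stays in $\Trap_l$ and $P$ is bounded.
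\end{lemma}
\begin{proof}
In the closure of $\Trap_l$ we have $0 < m \leq k_l$ and
\begin{align*}
    \dot{k}_l \geq k_l \left( \tfrac13 k_l - \tfrac23 (k_i+k_j) - 3 \right) \geq \tfrac{1}{12} k_l^2.
\end{align*}
Moreover, at $r = k_i/k_l = \frac18$,
\begin{align*}
    \dot{r} = \frac{m}{k_l}(1-r) + r \left( k_i - k_l + 4p_i - 4p_l \right) \leq \frac78 + \frac18 \left( 4 - \frac78 \cdot 36 \right) < 0.
\end{align*}
Thus $\Trap_l$ is preserved, and the inequality for $\dot{k}_l$ shows that $\rho$ is bounded above.
\end{proof}

\begin{lemma}
\label{BoundedVolume}
If $P$ is bounded along $\Sol_{b,c}$, then $\Sol_{b,c}$ is incomplete and enters one of the $\Trap_l$.
\end{lemma}
\begin{proof}
Let $\rho_0 = \sup \rho < \infty$. Since $dt = \sqrt{m} \, d\rho$ and $m \leq P^{2/3}$, the solution is incomplete. By \eqref{pwSystem}, $w$ and $p$ converge as $\rho \to \rho_0$. Some $p_l$ tends to zero, since otherwise the solution could be extended.

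Suppose that two of the $p_i$ tend to zero, and let $\epsilon$ be their sum. Then $m \leq C \epsilon^{4/3}$ and hence $\dot{\epsilon} \geq -C\epsilon$, which is impossible. So the other two components have positive limits, and $m$ is comparable to $p_l^{2/3}$. The increasing function $W_l$ has a positive limit, since otherwise $\dot{p}_l \geq -4p_l$. Now $k_i = mw_i/p_i$ shows that $k_l \to \infty$, while $k_i \to 0$ for $i \neq l$.
\end{proof}

\begin{lemma}
\label{UnboundedVolume}
If $P$ is unbounded along $\Sol_{b,c}$, then all $W_i$ are eventually positive and $\liminf_{\rho \to \infty} H < \infty$.
\end{lemma}
\begin{proof}
Suppose that $W_i \leq 0$ for all time. Then $\int^\infty Pp_i \, d\rho < \infty$. But $\dot{p}_i \geq -4p_i^2$ by \eqref{pwSystem}, so $p_i \geq C^{-1}/\rho$ for large $\rho$, a contradiction. Hence eventually all $W_i$ are bounded below by a positive constant, and all $k_i$ are positive.

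Now assume that $H \to \infty$, that is, $m \to 0$. For $\sigma = k_1k_2+k_1k_3+k_2k_3$ we compute
\begin{align*}
    \dot{K} & = 7m + K \left( m + \tfrac13 K - 3 + 4|p|^2 \right) - 2\sigma, \\
    \dot{\sigma} & = 2mK + \sigma \left( 2m - \tfrac13 K - 6 + 8|p|^2 \right) - 3k_1k_2k_3 + 4 \sum_{i=1}^3 p_ik_i(K-k_i).
\end{align*}
For $m \leq 1$ this gives $\dot{\sigma} \leq 6K + \sigma(4 - K/3)$. As $K^2 \geq 3\sigma$, the right hand side is negative for $\sigma \geq 300$. Thus $\sigma$ is bounded. Then $K$ is bounded too, because otherwise $\dot{K} \geq K^2/3 - 3K - 2\sigma$ would force a blow-up at a finite value of $\rho$.

The last identity in \eqref{Identities} now shows that $p_ip_j \to 0$ for all $i \neq j$. After relabeling, $p \to (1,0,0)$, and so $k_1 \leq m/p_1 \to 0$. Using $0 \leq p_ik_i \leq m$, we find
\begin{align*}
    \dot{k}_2 - \dot{k}_3 = (k_2-k_3) \left( 1 + \tfrac13 K \right) + o(1).
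\end{align*}
Since $k_2-k_3$ is bounded, it must tend to zero. Hence $\sigma = K^2/4 + o(1)$ and $\dot{K} = K(1-K/6) + o(1)$, so that $\limsup K \leq 6$. But then \eqref{mEquation} gives $\dot{m} \geq m$ for large $\rho$, which contradicts $m \to 0$.
\end{proof}

\begin{proposition}
\label{CompletenessCriterion}
The shrinker $\Sol_{b,c}$ is complete if and only if it enters none of the sets $\Trap_l$. In this case $P \to \infty$ and the vector field $u \partial_t$ is complete.
\end{proposition}
\begin{proof}
By lemmas \ref{Trapping} and \ref{BoundedVolume}, $P$ is bounded if and only if the trajectory enters some $\Trap_l$, and then $\Sol_{b,c}$ is incomplete. So let $P$ be unbounded. Lemma \ref{UnboundedVolume} provides $\rho_N \to \infty$ such that $H(\rho_N)$ is bounded. By \eqref{HBounds},
\begin{align*}
    \frac{d}{d\rho} \log (1+3H^2) \geq \frac{6Hu}{1+3H^2} - 6.
\end{align*}
Since $u>0$, it follows first that $H \leq C$ on $[\rho_N-1,\rho_N]$, and then that the integral of $Hu$ over this interval is at most $C$, where $C$ does not depend on $N$. By the Cauchy-Schwarz inequality, each of these intervals contributes at least $1/C$ to both
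\begin{align*}
    \int dt = \int \frac{d\rho}{H} \qquad \text{and} \qquad \int \frac{dt}{u} = \int \frac{d\rho}{Hu}.
\end{align*}
Thus both integrals diverge at the upper end, which proves the claim.
\end{proof}

\section{Rigidity of the $\Sp(2)$-invariant shrinker}
\label{SectionSp2}

In this section we assume that $\Sol_{b,0}$ is complete and we show that $b=\frac32$. Set
\begin{align*}
    x = f_1, \qquad z = x^2, \qquad \kappa = \frac{x^2}{2f_2^2}, \qquad s = \frac{3W_1}{x^3} > 0.
\end{align*}
Then $H=(1+\kappa)/x$ and $V_2=V_3=x-\kappa V_1$, so that \eqref{WSystem} becomes
\begin{align}
\label{Sp2System}
    x' = 2 + \frac{z}{3} - (1+\kappa) \left( 1 + \frac{zs}{9} \right), \qquad x\kappa' = \kappa(3x'-1-\kappa), \qquad xs' = 3(1-sx').
\end{align}
As $t \to 0$ we have $s \to 1$ and $x' \to 1$.

\begin{lemma}
\label{xIncreasing}
We have $x'>0$ for all $t$, and $x \to \infty$ as $t \to \infty$.
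\end{lemma}
\begin{proof}
We use the quantity $M = 3x - W_1$ from \cite[Section 1.5]{HJN}. It satisfies $M' = HM - 6\kappa$, so $M/P$ is strictly decreasing. Differentiating the first equation in \eqref{Sp2System} and eliminating $\kappa$ gives
\begin{align*}
    x'' = \frac{(6+z)M}{z(9+zs)} + Bx'
\end{align*}
with a continuous function $B$. If $x'$ has a first zero $t_0$, then $x''(t_0) \leq 0$ and so $M(t_0) \leq 0$. Thus $x'' \leq Bx'$ for $t \geq t_0$, and $x' \leq 0$ for $t \geq t_0$.

If the lemma fails, it follows that $x$ has a finite limit. Since $W_1'=x^2$, we get $zs = 3W_1/x \to \infty$, whether or not this limit is zero. Then \eqref{Sp2System} gives $x' \to -\infty$, which is absurd.
\end{proof}

We may therefore use $x \in (0,\infty)$ as the independent variable. Write
\begin{align*}
    D = x \frac{d}{dx}, \qquad v = \frac{1}{x'}, \qquad \zeta = v-s, \qquad \nu = \frac{zs-9}{zs+9}.
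\end{align*}
Eliminating $\kappa$ from \eqref{Sp2System} yields
\begin{align}
\label{svSystem}
    Ds = 3\zeta, \qquad Dv = \frac{z}{3} v \zeta + \nu v(v-1) \left( 2(v-2) + \frac{z}{3} \zeta \right).
\end{align}
The constant solution $s=v=1$ is the explicit shrinker: here \eqref{Sp2System} gives $f_2^2=(9+z)/4$, so $b=\frac32$. The constant solution $s=v=2$ is the torsion-free cone. We assume from now on that $b \neq \frac32$ and derive a contradiction. By uniqueness for \eqref{svSystem}, $s$ is not identically $1$ on any interval. \vspace{2mm}

Let $\delta = s-1$ and define
\begin{align*}
    Q = (9+z) \zeta - 6\delta(1-\delta).
\end{align*}

\begin{remark}
\normalfont
The linearization of \eqref{svSystem} at the explicit shrinker has the bounded solution $\delta = -z/(9+z)$, $\zeta = -6z/(9+z)^2$. So this shrinker is degenerate. The surface $Q=0$ is chosen to be tangent to this solution and to contain the torsion-free cone.
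\end{remark}

We have $DQ = (9+z) Dv - (z+45-36\delta)\zeta$. Using $(z,s,Q)$ as coordinates, write this as $DQ = F(z,s,Q)$. The function $F$ is smooth for $z,s \geq 0$, and $\partial_Q F(0,1,0)=-3$. Substituting $\zeta = 6\delta(1-\delta)/(9+z)$ and expanding gives
\begin{align}
\label{KeyIdentity}
    F(z,s,0) = \frac{2\delta^2(1-\delta)}{(9+z)^2(9+zs)} \, G, \qquad G = (\Lambda^2 + g_2) z^2 + g_1z + g_0,
\end{align}
where
\begin{align*}
    \Lambda & = sz + 6(1+3\delta-\delta^2), & g_2 & = 27 - (1-\delta^2)(117-36\delta), \\
    g_1 & = 54 (18 - 56\delta + 71\delta^2 - 28\delta^3 + 4\delta^4), & g_0 & = 243 (63 - 98\delta + 52\delta^2 - 8\delta^3).
\end{align*}

\begin{lemma}
\label{GPositive}
$G>0$ for $z \geq 0$ and $|\delta| \leq 1$.
\end{lemma}
\begin{proof}
For $|\delta| \leq 1$ we have $g_2 \geq -90 - 36|\delta| + 117\delta^2 \geq -93$ and $g_1 \geq 54(18-56\delta+47\delta^2) > 0$. The function $g_0$ is decreasing on $[-1,1]$, so $g_0 \geq 2187$.

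If $\delta \geq 0$, then $\Lambda \geq z+6$ and $G \geq z^4 - 57z^2 + 2187 > 0$. Let $\delta = -\epsilon \leq 0$. If $\Lambda \geq 10$, the claim is clear. Otherwise $sz \leq 4 + 18\epsilon + 6\epsilon^2 \leq 4+24\epsilon$, and hence
\begin{align*}
    -g_2 z \leq (4+24\epsilon)(1+\epsilon)(117+36\epsilon) = 468 + 3420\epsilon + 3816\epsilon^2 + 864\epsilon^3.
\end{align*}
This is less than $g_1 = 972 + 3024\epsilon + 3834\epsilon^2 + 1512\epsilon^3 + 216\epsilon^4$.
\end{proof}

\begin{proposition}
\label{sReachesTwo}
There is a first point $x_1<\infty$ with $s(x_1)=2$, and $\zeta(x_1)>0$.
\end{proposition}
\begin{proof}
Let $(0,x_1)$ be the maximal initial interval on which $s<2$, where possibly $x_1=\infty$. Along the solution,
\begin{align*}
    DQ = AQ + F(z,s,0), \qquad A = \int_0^1 \partial_Q F(z,s,rQ) \, dr.
\end{align*}
As $x \to 0$ we have $Q \to 0$ and $A \to -3$. Therefore we may integrate this linear equation from $x=0$ without a boundary term. By \eqref{KeyIdentity} and lemma \ref{GPositive}, we obtain $Q>0$ on $(0,x_1)$, and also at $x_1$ if $x_1$ is finite. In that case $\zeta(x_1)>0$.

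Suppose that $x_1=\infty$. From $Q>0$ and $|\delta|<1$ we get $\zeta > -12/z$. So $s - 18/z$ is increasing, and $s$ has a limit $s_\infty \in [0,2]$. If $s_\infty=0$, then $zs \leq 18$, that is, $W_1 \leq 6x$. But then $W_1' \geq W_1^2/36$, and $W_1$ blows up in finite time. Hence $s_\infty>0$.

Consequently $z(1-\nu)$ is bounded. By \eqref{svSystem}, $Dv$ equals $\frac{z}{3}v^2(v-s)$ plus a cubic polynomial in $v$ with bounded coefficients. Thus
\begin{align*}
    \partial_Q F = \frac{z}{3} v (3v-2s) + O(1+v^2)
\end{align*}
for large $z$. For $Q \geq 0$ and large $z$ we have $v \geq s - 12/z \geq \frac34 s \geq \frac12 s_\infty$, so $\partial_Q F \geq 3$. It follows that $Q \geq C^{-1}x^3$ for large $x$. Hence $Ds = 3\zeta \to \infty$, which contradicts $s<2$.
\end{proof}

The next two results show that a solution which crosses $s=2$ cannot be complete.

\begin{lemma}
\label{LateCrossing}
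We have $x_1^2 \geq \sqrt{12}$.
\end{lemma}
\begin{proof}
On $(0,x_1)$ let $\beta = (v-2)/(2-s)$. Then $\beta \to -1$ as $x \to 0$, and $\beta \to \infty$ as $x \to x_1$. Furthermore,
\begin{align*}
    D\beta = 3\beta(1+\beta) + \frac{z}{3} v (1+\beta) + \nu v(v-1) \left( 2\beta + \frac{z}{3}(1+\beta) \right).
\end{align*}
For $z<\sqrt{12}$ we compare with $\bar{\beta} = z^2/(12-z^2)$, which solves $D\bar{\beta} = 4\bar{\beta}(1+\bar{\beta})$. At a point where $\beta = \bar{\beta}$ we have $v>2$ and $\beta = \frac{z^2}{12}(1+\beta)$. Also $-\nu \geq (9-2z)/(9+2z)$. Thus
\begin{align*}
    D\beta \leq 3\beta(1+\beta) + \frac{z}{3}(1+\beta) \, v \left( 1 - (v-1)\theta \right), \qquad \theta = \frac{(9-2z)(2+z)}{2(9+2z)}.
\end{align*}
The inequality $\theta \geq \frac13$ is equivalent to $6z^2-11z-36 \leq 0$, which holds for $0 \leq z \leq \frac72$. Hence $v(1-(v-1)\theta)$ is decreasing in $v \geq 2$, and it is at most $2(1-\theta) = z(2z-1)/(9+2z)$. Since
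\begin{align*}
    (2z-1)(12-z^2) - 6z \leq 18z - 2z^3 \leq 12\sqrt{3} < 27,
\end{align*}
we conclude that
\begin{align*}
    D\beta \leq (1+\beta) \left( 3\beta + \frac{z^2(2z-1)}{3(9+2z)} \right) < 4\beta(1+\beta).
\end{align*}
Therefore $\beta < \bar{\beta}$ as long as both functions are defined, and the lemma follows.
\end{proof}

\begin{proposition}
\label{Sp2Rigidity}
If $\Sol_{b,0}$ is complete, then $b=\frac32$.
\end{proposition}
\begin{proof}
We continue to assume that $b \neq \frac32$. By \eqref{svSystem},
\begin{align}
\label{zetaEquation}
    D\zeta = \left( \frac{zv}{3} - 3 \right) \zeta + \nu v(v-1) \left( 2(v-2) + \frac{z}{3}\zeta \right).
\end{align}
We claim that there is a point with $zs \geq 9$, $s \geq 2$ and $\zeta>0$. If $x_1^2 \geq \frac92$, we take $x_1$.

Otherwise let $\eta = s-2$ and $\beta = \zeta/\eta$ for $x>x_1$. Then $\beta \to \infty$ as $x \searrow x_1$, and $s$ increases as long as $\beta>0$. We have
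\begin{align*}
    D\beta = -3\beta^2 + \left( \frac{zv}{3} - 3 \right) \beta + \nu v(v-1) \left( 2(1+\beta) + \frac{z}{3}\beta \right).
\end{align*}
Suppose that $zs \leq 9$, $\eta>0$ and $0 \leq \beta \leq \frac12$. By lemma \ref{LateCrossing}, $\sqrt{12} \leq z \leq \frac92$ and $\eta \leq \frac35$. Hence
\begin{align*}
    2 \leq v \leq 3, \qquad v-1 \leq 1 + \tfrac32 \eta, \qquad |\nu| \leq \tfrac{1}{15} \cdot \tfrac72 \left( \tfrac35 - \eta \right).
\end{align*}
As $(\frac35-\eta)(1+\frac32\eta) \leq \frac35$, this gives $|\nu| v(v-1) \leq 0.42$, and so
\begin{align*}
    D\beta \geq -0.75 - 0.5 - 0.42 \cdot 3.75 > -3.
\end{align*}
While $z \in [\sqrt{12},\frac92]$, the variable $\log x$ increases by less than $0.15$. Therefore $\beta \geq 0.5 - 0.45 > 0$ until $zs=9$. This proves the claim.

By \eqref{zetaEquation}, the conditions $zs \geq 9$, $s \geq 2$, $\zeta>0$ are preserved, and they imply $D\zeta \geq \frac{z}{3}\zeta^2$. So $\zeta$ blows up at a finite value of $x$, which contradicts lemma \ref{xIncreasing}.
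\end{proof}

Together with theorem \ref{SmoothClosure}, this proves Theorem \ref{MainTheorem} (a).

\section{The limit $c \to \infty$ and existence of complete shrinkers}
\label{SectionSubsystem}

By \eqref{TwoParametrizations}, the trajectory of $\Sol_{b,c}$ converges to $\Gamma(0,0,1)$ as $c \to \infty$. This limit lies in the invariant set $p_1=m=0$, so it does not come from a $G_2$-structure.

\begin{proposition}
\label{LimitTrajectory}
The trajectory $\Gamma(0,0,1)$ enters $\Trap_3$.
\end{proposition}
\begin{proof}
Along $\Gamma(0,0,1)$ we have $p_1=m=0$. As $\rho \to -\infty$ we have $\dot{k}_1 = k_1(-1+o(1))$ and $k_1 \to 0$, so $k_1$ vanishes identically. From $p_2k_2+p_3k_3=0$ and $\gamma>0$ we get $k_2<0<k_3$ near the fixed point. These signs are preserved, as are $p_2,p_3>0$.

Since $4p_3 + 4|p|^2 = 4 - 4p_3 + 8p_3^2 > 3$, equation \eqref{PolynomialSystem} gives
\begin{align*}
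    \dot{k}_3 \geq \tfrac13 k_3^2 \qquad \text{and} \qquad \frac{d}{d\rho} |k_2| \leq 5|k_2|.
\end{align*}
Thus the trajectory exists until $k_3>36$. At that time it lies in $\Trap_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem} (b)]
Let $b = \sqrt{-q}$. For $b=\frac32$ we can take the explicit shrinker, so let $b \neq \frac32$. Let $U_l$ be the set of $c \geq 0$ for which $\Sol_{b,c}$ enters $\Trap_l$. These sets are open in $[0,\infty)$ by proposition \ref{Parametrization}, and they are pairwise disjoint by lemma \ref{Trapping}.

By propositions \ref{Sp2Rigidity} and \ref{CompletenessCriterion}, $\Sol_{b,0}$ enters some $\Trap_l$. As $k_2=k_3$ along this solution, $0 \in U_1$. By propositions \ref{Parametrization} and \ref{LimitTrajectory}, $U_3$ contains all large $c$. Since $[0,\infty)$ is connected, some $c>0$ lies in none of the $U_l$. For this $c$, proposition \ref{CompletenessCriterion} shows that the metric and the vector field of $\Sol_{b,c}$ are complete.
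\end{proof}

\section{Unbounded scalar curvature}
\label{SectionScal}

Recall that $R=-\frac12|\tau|^2$. In order to take limits, we allow some of the $X_i$ to vanish. We define $H$, $u$, $|\tau|$, $p_i$ and $k_i$ in terms of $X_i$ and $V_i$ by the same formulas as before.

\begin{definition}
Let $A \geq 1$. A solution of \eqref{XVSystem} on $[0,\infty)$ with $X_i \geq 0$, $V_i \geq 0$ and $\sum_i X_iV_i=2$ is called {\em $A$-tame} if $|\tau| \leq A$ for all time.
\end{definition}

Note that \eqref{HuSystem} and \eqref{HBounds} remain valid. Since $H^{-1} = \sum_i p_iV_i$, an $A$-tame solution satisfies
\begin{align}
\label{TameBounds}
    |V_i-u| \leq A, \qquad |H^{-1}-u| \leq A, \qquad u' \leq \tfrac13 (A^2+7).
\end{align}
Moreover,
\begin{align}
\label{DifferenceEquation}
    (V_i-V_j)' = (V_i-V_j)(V_i+V_j-u-2H) + 2(X_iV_i - X_jV_j).
\end{align}

\begin{lemma}
\label{LargeU}
An $A$-tame solution satisfies $|V_i-V_j| \leq 8/u$ whenever $u \geq 20A$.
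\end{lemma}
\begin{proof}
If $u \geq 20A$, then $Hu \leq \frac{20}{19}$ and hence $u'>0$. Furthermore $V_i+V_j-u-2H \geq u/2$, and the last term in \eqref{DifferenceEquation} is at most $4$ in absolute value. So if the inequality failed at some time, then $|V_i-V_j|$ would grow exponentially from then on.
\end{proof}

\begin{lemma}
\label{VertexSubsystem}
An $A$-tame solution in the invariant subsystem $X_2=X_3=0$ satisfies
\begin{align*}
    V_2=V_3>V_1=H^{-1}, \qquad |\tau|<24, \qquad H<8.
\end{align*}
\end{lemma}
\begin{proof}
Here $X_1=2H$ and $V_1=H^{-1}$. By \eqref{HuSystem} and \eqref{DifferenceEquation}, the function $(V_2-V_3)/H$ has derivative $(u+H)(V_2-V_3)/H$. We have $u+H \geq \frac{1}{3H}+H \geq 1$, while by \eqref{TameBounds} this function grows at most linearly. Hence $V_2=V_3$.

Set $\xi = k_2-m = (V_2-V_1)/H$. Then $|\tau|^2 = \frac23 \xi^2/m$, and with $d\rho = H \, dt$ the system \eqref{PolynomialSystem} reduces to
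\begin{align*}
    \dot{m} = \tfrac43 m \left( \tfrac92 - \xi \right), \qquad \dot{\xi} = m(\xi-4) + \xi \left( 1 - \tfrac13 \xi \right).
\end{align*}
Note that if $m$ stays bounded, then $\rho \to \infty$ as $t \to \infty$.

Suppose that $\xi \leq 4$ at some time. Since $\dot{\xi}<0$ for $3 \leq \xi \leq 4$, we eventually have $\xi \leq \xi_1$ for a constant $\xi_1<4$. Then $\dot{m} \geq \frac23 m$, so $m \to \infty$ and $u \to \infty$. By lemma \ref{LargeU}, $\xi$ is bounded. On the other hand, $\dot{\xi} \leq -(4-\xi_1)m + \frac34$ and $\int m \, d\rho = \int \sqrt{m} \, dt = \infty$, so $\xi \to -\infty$. This contradiction shows that $\xi>4$ for all time.

Suppose next that $|\tau| \geq 24$ at some time. As long as $\xi \geq 6$, we have $\dot{m} \leq -2m$ and
\begin{align*}
    \frac{d}{d\rho} \log |\tau| = m \left( 1 - \frac{4}{\xi} \right) + \frac{\xi}{3} - 2 > 0.
\end{align*}
This cannot continue forever, since $m \to 0$ would make $|\tau|$ unbounded. So there is a time with $\xi \leq 6$ and $|\tau| \geq 24$, and hence with $m \leq \frac{1}{24}$. For $4 \leq \xi \leq 6$ and $m \leq \frac13$ we have $\dot{\xi} \leq -\frac23$ and $\dot{m} \leq \frac23 m$. As $e^2/24 < \frac13$, it follows that $\xi$ reaches $4$ before $\rho$ has increased by more than $3$. This is again a contradiction.

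Finally, $H^2 = \frac32 |\tau|^2/\xi^2 < 54$.
\end{proof}

If all $X_i$ are positive, then $W_l = V_l/(X_iX_j)$ for $\{i,j,l\}=\{1,2,3\}$.

\begin{lemma}
\label{Compactness}
Fix $A$ and consider a sequence of $A$-tame solutions with all $X_i>0$, such that $\min_i W_i(0) \to \infty$. Then the values at time $0$ satisfy $\limsup |\tau| \leq 24$ and $\liminf HV_i \geq 1$ for all $i$.
\end{lemma}
\begin{proof}
We may pass to subsequences. If $u(0) \to \infty$, then lemma \ref{LargeU} gives $|\tau| \to 0$ and $HV_i \to 1$ at time $0$.

So let $u(0)$ be bounded. By \eqref{TameBounds}, the $V_i$ and $H^{-1}$ are bounded on compact subsets of $[0,\infty)$, uniformly along the sequence. The upper bound in \eqref{HBounds} then controls $H$, and thus the $X_i$, on compact subsets of $(0,\infty)$. Hence a subsequence converges on $(0,\infty)$. The $W_l$ are increasing, so $X_iX_j = V_l/W_l \to 0$ for all $i \neq j$. After relabeling, the limit lies in the subsystem of lemma \ref{VertexSubsystem}. In particular it has $H<8$ for all $t>0$.

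Since $H' \geq -1-3H^2$, it follows that $H(0)$ is bounded along the subsequence. Thus we may assume convergence on $[0,\infty)$, and the claim follows from lemma \ref{VertexSubsystem}.
\end{proof}

\begin{proposition}
\label{APrioriEstimate}
There is a constant $L>0$ with the following property. If $\Sol_{b,c}$ is complete with bounded scalar curvature, then $w_i \geq \frac23 p_i$ for all $i$ whenever $\min_j W_j \geq L$.
\end{proposition}
\begin{proof}
By lemma \ref{UnboundedVolume}, such a solution is $A$-tame for some $A$ after a translation of $t$. By \eqref{TameBounds}, $(\log W_i)' = 1/V_i \geq C^{-1}/t$ for large $t$. So $W_i \to \infty$ for all $i$. Lemma \ref{Compactness}, applied to the translates of the solution, shows that $\limsup_{t \to \infty} |\tau| \leq 24$.

Note that $w_i/p_i = HV_i$. If the proposition is false, then there is a sequence of such solutions and of times $t_N$ at which $\min_j W_j \to \infty$ and $\min_i HV_i < \frac23$. If $|\tau| \leq 25$ on $[t_N,\infty)$ for infinitely many $N$, this contradicts lemma \ref{Compactness}. Otherwise, for large $N$ there is a last time $t_N' \geq t_N$ with $|\tau|=25$. The solutions are $25$-tame on $[t_N',\infty)$, and again we contradict lemma \ref{Compactness}.
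\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem} (c)]
Let $\Sol_{b,c}$ be complete, with $b \geq 1$ and without loss of generality $c \geq 0$. We show that the conclusion of proposition \ref{APrioriEstimate} fails if $b$ is sufficiently large, independently of $c$.

By proposition \ref{LimitTrajectory} and the second parametrization in \eqref{TwoParametrizations}, $c/b^2$ is bounded by an absolute constant. By the first parametrization, there is therefore an absolute constant $\epsilon>0$ such that
\begin{align*}
    p_1 \leq \tfrac{1}{24} \quad \text{and} \quad p_2, p_3 \geq \tfrac13 \qquad \text{for } P \leq \epsilon b^2.
\end{align*}
Let $t_0$ be the time with $P=\epsilon b^2$. By \eqref{Identities}, $W_3(t_0) \geq \frac23 \epsilon b^2$.

The ratio $r=w_1/p_1$ tends to $\frac13$ as $t \to 0$. By \eqref{pwSystem},
\begin{align*}
    \dot{r} = 1 - r - r \, \frac{\dot{p}_1}{p_1}, \qquad \frac{\dot{p}_1}{p_1} = m(1-r) + 4 \left( |p|^2 - p_1 \right).
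\end{align*}
As long as $p_1 \leq \frac{1}{12}$, the last term is at least $1$. Hence $r<\frac12$ is preserved and $\dot{p}_1 \geq p_1$. So there is a first time $t_1>t_0$ with $p_1=\frac{1}{12}$, and $w_1<\frac12 p_1$ on $(0,t_1]$. Since $\dot{p}_1 \leq (m+4)p_1$ and $m \leq P^{2/3}$, integrating $\dot{W}_1=2Pp_1$ over the interval where $\frac{1}{24} \leq p_1 \leq \frac{1}{12}$ gives
\begin{align*}
    W_1(t_1) \geq \frac{1}{24} \, \inf_{P \geq \epsilon b^2} \frac{2P}{P^{2/3}+4}.
\end{align*}
Take $b$ so large that $W_1(t_1)>L$, $W_3(t_0)>L$ and $\epsilon b^2 > 3L$.

If $W_2(t_1) \geq L$, then $\min_j W_j \geq L$ and $w_1<\frac12 p_1$ at time $t_1$.

Otherwise, $w_2 = W_2/(2P) < \frac16$ for $t \geq t_0$ as long as $W_2 \leq L$. During this time $p_2 \geq \frac13$ is preserved by \eqref{pwSystem}, because $|p|^2 \geq \frac13$. Thus $\dot{W}_2 \geq \frac23 P$, and there is $t_2>t_1$ with $W_2(t_2)=L$. At time $t_2$ we have $\min_j W_j \geq L$ and $w_2<\frac12 p_2$.

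In both cases proposition \ref{APrioriEstimate} shows that $R$ is unbounded. Since $R \leq 0$, it is unbounded from below.
\end{proof}

\end{document}
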